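\documentclass[11pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\large\bf Natural Boundary for the Dirichlet Series of Goldbach's Problem}\end{center}

\begin{abstract}
The weighted number of ways of writing an integer as a sum of $r$ primes is generated by a Dirichlet series $\Phi_r(s)$. On the Riemann hypothesis it is meromorphic for $\Re s>r-1$, and Egami and Matsumoto conjectured that the line $\Re s=r-1$ is then a natural boundary. This was known under a further hypothesis, which excludes linear relations among the zeros of the zeta function. We prove the conjecture without it. We then show, with no hypothesis at all, that $\Phi_2$ cannot be continued along any path to the line $\Re s=1$, and we extend the results to sums of powers of primes.
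\end{abstract}

\head{I. Introduction}

In Goldbach's problem it is customary to count representations with the weights
\[G_r(n)=\sum_{n_1+\cdots+n_r=n}\Lambda(n_1)\cdots\Lambda(n_r),\]
where $\Lambda$ is the von Mangoldt function and $r\ge2$. Fujii \cite{F} found that the nontrivial zeros $\rho=\beta+i\gamma$ of the zeta function govern the second term in the average of $G_2$. In the finer formulas of \cite{LZ,BKP} the next term is a double series whose exponents are the sums $\rho+\rho'$.

Egami and Matsumoto \cite{EM} studied the generating function
\[\Phi_r(s)=\sum_{n=1}^\infty\frac{G_r(n)}{n^s},\qquad s=\sigma+it,\]
which converges for $\sigma>r$. Assuming the Riemann hypothesis (RH), they continued it meromorphically to $\sigma>r-1$. They observed that the candidates $r-2+\rho+\rho'$ for singularities are dense on the line $\sigma=r-1$, and conjectured that this line is a natural boundary.

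The difficulty is that many pairs of zeros might have the same sum, and their contributions might cancel. Earlier work rules this out by the hypothesis
\begin{equation}\gamma_1+\gamma_2=\gamma_3+\gamma_4\ne0\quad\Longrightarrow\quad\{\gamma_1,\gamma_2\}=\{\gamma_3,\gamma_4\},\label{LI}\end{equation}
an unproved case of the linear independence conjecture for the ordinates. In \cite{EM} the natural boundary for $\Phi_2$ was derived from RH and a quantitative form of (\ref{LI}). Bhowmik and Schlage-Puchta \cite{BS} showed that RH and (\ref{LI}) suffice, and reduced the case of general $r$ to $r=2$. From RH alone they obtained a singularity of $\Phi_2$ at twice the first zero. Linear independence is also assumed in the recent analogue for the Liouville function \cite{CGZ}.

We show that for $\Phi_r$ no hypothesis of this kind is needed.

\stmt{Theorem 1} Assume RH. For every $r\ge2$ the line $\sigma=r-1$ is a natural boundary for $\Phi_r$. More precisely, for real $x\ne0$ the limit
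\[\lim_{\mu\downarrow0}\ \mu\,\Phi_r(r-1+ix+\mu)\]
exists. It is zero unless $x$ has the form $\gamma+\gamma'$, and in each bounded interval it is nonzero for all but finitely many $x$ of this form.
\medskip

This is the conjecture in the setting in which it was made. In the binary case we can dispense with RH as well.\footnote{A proof of RH, attributed to Alp\"oge, is quoted in recent preprints such as \cite{LS}. We have not examined it and do not use it. If it is granted, all the theorems here are unconditional.}

\stmt{Theorem 2} Unconditionally, $\Phi_2$ cannot be continued meromorphically along any path from the half-plane $\sigma>2$ to a point of the line $\sigma=1$. It extends meromorphically to $\sigma>1$ if and only if, for every $\delta>0$, only finitely many zeros have $\beta\ge\frac12+\delta$.
\medskip

The plan of the proof comes from the work of Tracy and Widom \cite{TW1,TW2} on the diagonal Ising susceptibility and related sums of Toeplitz determinants. They too had a series whose terms have singularities that become dense on a curve. They approached a point at which the $n$th term is the first to be singular, found the exact behavior of that term, and showed that the later terms cannot cancel it.

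Here the terms are indexed by pairs of zeros, which we order by height. The part of their primitive $n$th root of unity is played by a sum $\rho+\rho'$ that first occurs at a large height $h$. The terms of height beyond $h+\log h$ are too small to cancel the first. The terms in between are not small, and we have no control over which of them are singular at the chosen point. The new observation is that they all point into the same half-plane. The two ordinates in such a pair are nearly opposite, so the rapidly turning phases of their gamma factors offset each other.

This uses the fact that the residues of $\zeta'/\zeta$ at the zeros are positive. It therefore does not apply to the Liouville series of \cite{CGZ}, but it does apply to powers of primes and to twists by characters.

Section II expresses $\Phi_r$ through a series of partial fractions. Theorem 1 is proved in Section III and Theorem 2 in Section IV, and Section V has the extensions. Appendix A contains the proof of a proposition needed in Section IV, and Appendix B the proof of a known fact about gaps between ordinates.

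\head{II. Preliminaries}

Zeros are always counted with multiplicity. They lie in $0<\beta<1$ and are symmetric about the line $\beta=\frac12$. We use four classical facts, all unconditional \cite[Chs.~3 and 9]{T}.

\begin{itemize}
\item[(Z1)] The number of zeros with $|\gamma-T|\le1$ is $O(\log(|T|+2))$.
\item[(Z2)] There is an $A>0$ such that $\beta\le1-A/\log(|\gamma|+2)$ for every zero.
\item[(Z3)] For each $\delta>0$ there is an $\eta>0$ such that the number of zeros with $\beta\ge\frac12+\delta$ and $|\gamma|\le T$ is $O(T^{1-\eta})$.
\item[(Z4)] For each $\varepsilon>0$, if $|T|$ is large enough then some zero has $|\gamma-T|<\varepsilon$.
\end{itemize}
By (Z1) and Stirling's formula, $\sum|\Gamma(\rho)|$ converges and
\begin{equation}\sum_{|\gamma|>T}|\Gamma(\rho)|=O(e^{-T}).\label{tail}\end{equation}

Put $S(u)=\sum\Lambda(n)e^{-nu}$. For $\sigma>r$,
\begin{equation}\Gamma(s)\,\Phi_r(s)=\int_0^\infty S(u)^r\,u^{s-1}\,du,\label{mellin}\end{equation}
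and the part of the integral over $u>1$ is entire. For $0<u\le1$ we use the explicit formula of Hardy and Littlewood \cite{HL},
\begin{equation}S(u)=\frac1u-\log2\pi-Z(u)+O(u^{1/2}),\qquad Z(u)=\sum_\rho\Gamma(\rho)\,u^{-\rho}.\label{explicit}\end{equation}
It comes from moving the line of integration in
\[S(u)=-\frac1{2\pi i}\int_{\Re z=2}\frac{\zeta'}{\zeta}(z)\,\Gamma(z)\,u^{-z}\,dz\]
to $\Re z=-\frac12$.

For $\sigma>2$ define
\begin{equation}B(s)=\int_0^1Z(u)^2\,u^{s-1}\,du=\sum_{\rho,\rho'}\frac{\Gamma(\rho)\,\Gamma(\rho')}{s-\rho-\rho'}=\sum_w\frac{c(w)}{s-w},\label{B}\end{equation}
where
\[c(w)=\sum_{\rho+\rho'=w}\Gamma(\rho)\,\Gamma(\rho').\]
We write $W$ for the set of sums $\rho+\rho'$, so that $c(w)=0$ off $W$, and $\sum|c(w)|<\infty$. The last series in (\ref{B}) is taken over the $w$ with $c(w)\ne0$. We use it to define $B(s)$ at every $s$ that is at positive distance from those $w$.

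Since $Z(u)=O(1/u)$, the error in (\ref{explicit}) contributes $O(u^{-1/2})$ to $S(u)^2$. The terms of $S(u)^2$ that are linear in $Z$ contribute to (\ref{mellin}) multiples of $\sum\Gamma(\rho)/(s-1-\rho)$ and $\sum\Gamma(\rho)/(s-\rho)$, which are meromorphic in the plane. So unconditionally
\begin{equation}\Gamma(s)\,\Phi_2(s)=B(s)+\big(\text{a function meromorphic for }\sigma>\tfrac12\big).\label{two}\end{equation}

On RH we have $Z(u)=O(u^{-1/2})$, and (\ref{explicit}) gives
\[S(u)^r=u^{-r}-r\,u^{1-r}\,(Z(u)+\log2\pi)+\binom r2u^{2-r}Z(u)^2+O(u^{3/2-r}).\]
Therefore
\begin{equation}\Gamma(s)\,\Phi_r(s)=\binom r2B(s-r+2)+\frac1{s-r}-\frac{r\log2\pi}{s-r+1}-r\sum_\rho\frac{\Gamma(\rho)}{s-r+1-\rho}+R(s),\label{r}\end{equation}
with $R$ analytic for $\sigma>r-\frac32$. On RH the set $W$ lies on the line $\sigma=1$, so this continues $\Phi_r$ to $\sigma>r-1$. Expansions of this kind are in \cite{EM,BS}.

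Finally, suppose that $\Re w_0=1$, and that some neighborhood of $w_0$ contains no $w$ with $\Re w>1$ and $c(w)\ne0$. (On RH this is automatic.) Then
\begin{equation}\lim_{\mu\downarrow0}\ \mu\,B(w_0+\mu)=c(w_0).\label{radial}\end{equation}
Indeed, for small $\mu$ the quotient $\mu/(w_0+\mu-w)$ has absolute value at most one for all $w$ with $c(w)\ne0$. It tends to zero unless $w=w_0$, and dominated convergence applies.

\head{III. Proof of Theorem 1}

We estimate $c(w)$ in three lemmas and locate the points of $W$ in a fourth. None of them uses RH.

Call $\max(\gamma,\gamma')$ the {\it height} of the pair $(\rho,\rho')$. For $w\in W$ let $h(w)$ be the least height of a pair with sum $w$. Fix $X>0$. If $|\gamma+\gamma'|\le X$ and the height is at most $T$, then both ordinates lie in $[-T-X,\,T]$. So the least height exists, and
\begin{equation}\text{for each $T$, only finitely many $w\in W$ have $|\Im w|\le X$ and $h(w)\le T$.}\label{finite}\end{equation}

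In Lemmas 1--3 we take $w\in W$ with $|\Im w|\le X$ and with $h=h(w)$ sufficiently large. Constants may depend on $X$ but not on $w$. We set
\[x=\Im w,\qquad N=2\pi\,e^{\pi x/2}\,h^{w-1}\,e^{-\pi h}.\]

\stmt{Lemma 1} Let $(\rho,\rho')$ have sum $w$ and height $\tau$, and name the two zeros so that $\gamma=\tau$. Then
\[\frac{\Gamma(\rho)\,\Gamma(\rho')}{N}=\Big(\frac\tau h\Big)^{w-1}e^{-\pi(\tau-h)}\,e^{i\pi(\beta-\beta')/2}\,\big(1+O(1/\tau)\big).\]

\noindent{\bf Proof}. We have $\rho=\beta+i\tau$ and $\rho'=\beta'+ix-i\tau$. By Stirling's formula, uniformly for bounded complex $z$,
\[\Gamma(\tfrac12\pm i\tau+z)=\Gamma(\tfrac12\pm i\tau)\,\tau^z\,e^{\pm i\pi z/2}\,\big(1+O(1/\tau)\big).\]
Use the upper sign with $z=\beta-\frac12$ and the lower sign with $z=\beta'-\frac12+ix$. Since $\Gamma(\frac12+i\tau)\,\Gamma(\frac12-i\tau)=\pi/\cosh\pi\tau$, we get
\[\Gamma(\rho)\,\Gamma(\rho')=2\pi\,e^{-\pi\tau}\,\tau^{w-1}\,e^{i\pi(\beta-\beta')/2}\,e^{\pi x/2}\,\big(1+O(1/\tau)\big).\]
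Now divide by $N$.\qed

Write $c(w)=c_1+c_2$, where $c_1$ is the sum over the pairs with height in $[h,\,h+\log h]$ and $c_2$ is the sum over the higher pairs. There are no lower ones.

\stmt{Lemma 2} There is a constant $A_1>0$ such that $\Re\,(c_1/N)\ge A_1/\log h$.

\medskip\noindent{\bf Proof}. Since $|w-1|\le X+1$, for the pairs in $c_1$ we have $(\tau/h)^{w-1}=1+O(h^{-1}\log h)$. So Lemma 1 gives
\[\Re\frac{\Gamma(\rho)\,\Gamma(\rho')}N=e^{-\pi(\tau-h)}\left[\cos\frac{\pi(\beta-\beta')}2+O\Big(\frac{\log h}h\Big)\right].\]
Both ordinates have absolute value at most $2h$. By (Z2),
\[\cos\frac{\pi(\beta-\beta')}2\ \ge\ 1-|\beta-\beta'|\ \ge\ 1-\max(\beta,\beta')\ \ge\ \frac A{\log(2h+2)}.\]
For large $h$ the expression in brackets is therefore at least $A/(2\log h)$. Thus every term of $c_1/N$ has positive real part. At least one term has $\tau=h$, and this term alone gives the stated bound.\qed

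\stmt{Lemma 3} We have $c_2/N=O(h^{-3})$.

\medskip\noindent{\bf Proof}. For $j=0,1,\dots$ consider the pairs with sum $w$ for which
\[j<\tau-h-\log h\le j+1.\]
By (Z1) there are $O(\log^2(h+j))$ of them. Since $\Re w<2$ we have $|(\tau/h)^{w-1}|\le\tau/h\le j+3$. So by Lemma 1 each contributes $O((j+3)\,h^{-\pi}e^{-\pi j})$ to $c_2/N$. The sum over $j$ is $O(h^{-\pi}\log^2h)$.\qed

Lemmas 2 and 3 show that $\Re\,(c(w)/N)>0$ as soon as $h(w)$ exceeds a bound depending only on $X$. With (\ref{finite}) this gives the statement that replaces hypothesis (\ref{LI}).

\stmt{Corollary} In any bounded set, $c(w)\ne0$ for all but finitely many $w\in W$.

\stmt{Lemma 4} Every disc with center on the line $\sigma=1$ contains infinitely many $w\in W$ with $\Re w\ge1$.

\medskip\noindent{\bf Proof}. Let $x$ be real and $0<\varepsilon<\frac12$. By (Z4), for each large integer $n$ there are zeros $\rho_n,\,\rho_n'$ with
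\[|\gamma_n-n|<\varepsilon,\qquad|\gamma_n'-(x-n)|<\varepsilon.\]
By symmetry we may take $\beta_n,\,\beta_n'\ge\frac12$. The $\rho_n$ are distinct, as are the $\rho_n'$. So by (Z3) there is an $n$ for which both real parts are less than $\frac12+\varepsilon$. Then $\rho_n+\rho_n'$ has real part at least one and is within $4\varepsilon$ of $1+ix$.

Thus the closure of $\{w\in W:\Re w\ge1\}$ contains the whole line. This would be impossible if one of the discs held only finitely many of its points.\qed

\noindent{\bf Proof of Theorem 1}. For real $x\ne0$, all terms on the right side of (\ref{r}) except the first are analytic at $r-1+ix$. So by (\ref{radial}),
\[\lim_{\mu\downarrow0}\ \mu\,\Phi_r(r-1+ix+\mu)=\binom r2\frac{c(1+ix)}{\Gamma(r-1+ix)}.\]
The assertions about this limit follow from the Corollary. By Lemma 4 the $x$ for which it is nonzero are dense. If $\Phi_r$ were meromorphic near a point of the line, its poles would then be dense in a segment, which is impossible.\qed

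\head{IV. Without the Riemann hypothesis}

If there are zeros off the critical line, the points of $W$ may accumulate to the right of $\sigma=1$. It is then not clear that a continuation of $B$ has anything to do with the series (\ref{B}). For general series of partial fractions it need not.\footnote{The example is due to Wolff \cite{W}. Fill the unit disc, up to a set of measure zero, with infinitely many disjoint discs having centers $w_n$ and radii $r_n$. By the mean value property, $\sum r_n^2/(s-w_n)=1/s$ for $|s|>1$. The continuation takes no notice of the poles of the terms.} In our case (Z3) makes the poles to the right of the line sparse in comparison with the decay of the terms, and this is enough. The following is proved in Appendix A.

\stmt{Proposition} Suppose $B$ is continued meromorphically from $\sigma>2$ along a path that stays in $\sigma>1$ and ends at $s_0$. Let $F$ be the resulting function near $s_0$.
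\begin{itemize}
\item[(i)] The residue of $F$ at $s_0$ is $c(s_0)$.
\item[(ii)] If $F$ is analytic at $s_0$ and $c$ vanishes in a neighborhood of $s_0$, then $F(s_0)=B(s_0)$.
\end{itemize}

\noindent{\bf Proof of Theorem 2}. Suppose $\Phi_2$ can be continued along a path to the line $\sigma=1$, and stop the path when it first meets the line. By (\ref{two}), $B$ can be continued along the same path. This gives a function $F$ meromorphic in a disc centered on the line. In the right half of this disc, $F$ is obtained from $B$ by continuation within $\sigma>1$.

Inside this disc choose a disc $D$, also centered on the line, that contains no pole of $F$. Let $D_+$ be the part of $D$ where $\sigma>1$. By (i), $c$ vanishes on $D_+$. By (ii), $F=B$ on $D_+$.

By Lemma 4 and the Corollary there is a $w_0\in D$ with $\Re w_0\ge1$ and $c(w_0)\ne0$. It is not in $D_+$, so $\Re w_0=1$, and (\ref{radial}) applies. Hence $F(w_0+\mu)$ is unbounded as $\mu\downarrow0$, although $F$ is analytic in $D$. This contradiction proves the first assertion.

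For the second, suppose that for each $\delta>0$ only finitely many zeros have $\beta\ge\frac12+\delta$. A pair whose sum has real part at least $1+2\delta$ contains one of these zeros. So $W$ has no limit point in $\sigma>1$, and $B$ and $\Phi_2$ are meromorphic there.

Suppose instead that infinitely many zeros have $\beta\ge\frac12+\delta$. Add to them the zeros with $\beta'\ge\frac12$. By (Z4) the imaginary parts of the resulting sums are dense in the real line. So the rectangle $1+\delta\le\sigma\le2$, $0\le t\le1$ contains infinitely many points of $W$. By the Corollary and (i), a meromorphic extension of $B$ to $\sigma>1$ would have infinitely many poles in this rectangle. So there is no such extension of $B$, and by (\ref{two}) none of $\Phi_2$.\qed

\head{V. Powers of primes and characters}

Let $k_1\ge\cdots\ge k_r$ be positive integers and $\chi_1,\dots,\chi_r$ primitive Dirichlet characters, the trivial character being allowed. Set
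\[\Phi(s)=\sum_{n_1,\dots,n_r\ge1}\frac{\prod_j\chi_j(n_j)\,\Lambda(n_j)}{(n_1^{k_1}+\cdots+n_r^{k_r})^s},\qquad\kappa=\sum_j\frac1{k_j},\qquad\lambda=\frac1{2k_1}+\frac1{2k_2}.\]
The series converges absolutely for $\sigma>\kappa$.

\stmt{Theorem 3} (a) Let $r=2$. Unconditionally, $\Phi$ cannot be continued meromorphically along any path from $\sigma>\kappa$ to a point of the line $\sigma=\lambda$.

(b) Let $r\ge2$, let all the characters be trivial, and assume RH. Then $\Phi$ is meromorphic for $\sigma>\kappa-\lambda$ and has the line $\sigma=\kappa-\lambda$ as a natural boundary.

\medskip\noindent{\bf Proof}. In (\ref{mellin}) the power $S^r$ is replaced by the product of the functions
\[S_j(u)=\sum_n\chi_j(n)\,\Lambda(n)\,e^{-un^{k_j}}=-\frac1{2\pi i}\int_{\Re z=2}\frac{L'}L(k_jz,\chi_j)\,\Gamma(z)\,u^{-z}\,dz.\]
Move the line to an irrational abscissa less than $-r$. For $0<u\le1$ this gives
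\[S_j=M_j-Z_j+O(u^r),\qquad Z_j(u)=\frac1{k_j}\sum_{a\in\mathcal A_j}\Gamma(a)\,u^{-a}.\]
Here $\mathcal A_j$ consists of the nontrivial zeros of $L(s,\chi_j)$ divided by $k_j$, and $M_j$ is a finite linear combination of functions $u^{-z}$ and $u^{-z}\log u$. Both $M_j$ and $Z_j$ are $O(1/u)$, so
\[\prod_jS_j=\prod_j(M_j-Z_j)+O(1).\]
The error has Mellin transform over $(0,1)$ analytic for $\sigma>0$. When the product is expanded, each term with at most one factor $Z_j$ has a transform that is meromorphic in the plane. We now let
\[B(s)=\int_0^1Z_1(u)\,Z_2(u)\,u^{s-1}\,du=\frac1{k_1k_2}\sum_{a\in\mathcal A_1,\ b\in\mathcal A_2}\frac{\Gamma(a)\,\Gamma(b)}{s-a-b}.\]

(a) In this case $\Gamma(s)\Phi(s)-B(s)$ is meromorphic for $\sigma>0$, which is the analogue of (\ref{two}). Facts (Z1)--(Z4) hold for each fixed $L(s,\chi)$; see \cite[\S\S14, 16]{D}, \cite[Thm.~12.1]{M} and Appendix B. So they hold for $\mathcal A_j$, with $\frac12$ replaced by $1/(2k_j)$. Also $\mathcal A_j$ lies in $0<\sigma<1$ and is symmetric about the line $\sigma=1/(2k_j)$.

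Define the height of $(a,b)$ as the larger of the two imaginary parts. In Lemma 1 let $\rho$ stand for whichever of $a,\,b$ has the larger imaginary part, and $\rho'$ for the other. The normalizing factor $N$ is the same in both cases, and the cosine in Lemma 2 is even. Lemmas 1--3 used only Stirling's formula, (Z1) and (Z2), so they and the Corollary hold for the sums $a+b$.

In Lemma 4 we choose the first point from $\mathcal A_1$ and the second from $\mathcal A_2$, each on or to the right of its line of symmetry. This gives the lemma for the line $\sigma=\lambda$. If $\Re\,(a+b)\ge\lambda+2\delta$, then one of $a,\,b$ lies at least $\delta$ to the right of its line of symmetry. So the count (\ref{degree}) below is unchanged, and the Proposition holds in $\sigma>\lambda$. The proof of the first assertion of Theorem 2 now applies, with $\lambda$ in place of 1, and shows that $B$ cannot be continued to the line $\sigma=\lambda$.

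(b) Here
\[M_j=\Gamma(1+1/k_j)\,u^{-1/k_j}+O(1),\qquad Z_j=O(u^{-1/(2k_j)}).\]
The term of the product in which $Z_j$ is chosen exactly for $j\in J$ is therefore $O(u^{-\kappa+\nu})$, where $\nu=\sum_{j\in J}1/(2k_j)$. If $|J|\ge2$ then $\nu\ge\lambda$. Equality holds only when $J$ has two elements and their exponents are $k_1$ and $k_2$. Such a term is a positive constant times
\[u^{2\lambda-\kappa}\,Z_1(u)\,Z_2(u)\,(1+O(u^\delta))\]
for some $\delta>0$. It follows that for some $C>0$ and some $\delta>0$,
\[\Gamma(s)\,\Phi(s)-C\,B(s+2\lambda-\kappa)\]
is meromorphic for $\sigma>\kappa-\lambda-\delta$. On RH the function $B$ is analytic for $\sigma>\lambda$, and by the proof of (a) it has $\sigma=\lambda$ as a natural boundary. This gives (b).\qed

\head{Appendix A. Proof of the Proposition}

The underlying principle is classical: very rapid approximation by rational functions persists under analytic continuation. See Gonchar \cite{G}. We give a direct proof of what we need.

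The continuation is given by discs $D_0,\dots,D_m$, with closures in $\sigma>1$, and functions $F_j$ meromorphic near $\overline{D_j}$. Consecutive discs overlap and their functions agree on the overlap. We have $F_0=B$, $F_m=F$ and $s_0\in D_m$, and we may suppose that $D_0$ lies in $\sigma>3$. Choose a nonzero polynomial $Q$ such that each $QF_j$ is analytic on $\overline{D_j}$. Choose also a closed rectangle $K$, lying in some half-plane $\sigma\ge1+2\delta$ with $\delta>0$, whose interior contains all the $\overline{D_j}$.

Let $B_T$ be the part of the double series in (\ref{B}) with $|\gamma|,\,|\gamma'|\le T$. Let $P_T$ be the monic polynomial with a simple zero at each sum of such a pair that lies in $K$, and let $n$ be its degree. In a pair with sum in $K$, one zero has real part at least $\frac12+\delta$. By (Z3) there are $O(T^{1-\eta})$ choices for it, and by (Z1) there are then $O(\log T)$ choices for the other. Hence
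\begin{equation}n=O(T^{1-\eta}\log T),\qquad n\log(n+2)=o(T).\label{degree}\end{equation}

The function
\[f_{j,T}=Q\,P_T\,(F_j-B_T)\]
is analytic on $D_j$. On $D_j$ the polynomial $P_T$ is bounded by $C^{n+1}$, for a constant $C$ independent of $T$. The same holds for $P_T(s)/(s-w)$ for each sum $w$ occurring in $B_T$. Indeed, if $w\in K$ the denominator cancels, and otherwise it is bounded away from zero. Since $\sum|\Gamma(\rho)|$ converges, we obtain
\[|f_{j,T}|\le e^{o(T)}\quad\text{on }D_j.\]

Call a quantity exponentially small if it is $O(e^{-\alpha T})$ for some $\alpha>0$. By (\ref{tail}) and (\ref{degree}), $f_{0,T}$ is exponentially small on $D_0$. Suppose $f_{j,T}$ is exponentially small on compact subsets of $D_j$. Then $f_{j+1,T}$ is exponentially small on a small disc in $D_j\cap D_{j+1}$. Map $D_{j+1}$ conformally onto the unit disc, sending the center of the small disc to 0. The three circles theorem, with the bound $e^{o(T)}$, shows that $f_{j+1,T}$ is exponentially small on compact subsets of $D_{j+1}$. By induction this holds for $f_{m,T}$.

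Next we remove the factor $QP_T$. Fix $\varepsilon>0$ so small that the disc $|s-s_0|\le\varepsilon$ lies in $D_m$ and contains no zero of $Q$ except possibly $s_0$. The distances from $s_0$ to the zeros of $P_T$ cut $[\varepsilon/2,\,\varepsilon]$ into at most $n+1$ intervals. Let $C_T$ be the circle about $s_0$ whose radius is the midpoint of a longest one. On $C_T$ we have, by (\ref{degree}),
\[|P_T|\ge\Big(\frac\varepsilon{4(n+1)}\Big)^n=e^{-o(T)},\]
and $|Q|$ is bounded below independently of $T$. Therefore
\begin{equation}\max_{C_T}|F-B_T|\to0\qquad(T\to\infty).\label{circle}\end{equation}

To prove (i), integrate $F-B_T$ over $C_T$. By (\ref{circle}), and then (\ref{tail}) to restore the omitted pairs,
\[\mathop{\rm Res}_{s_0}F=\sum_{w\ {\rm inside}\ C_T}c(w)+o(1).\]
Letting $T\to\infty$ gives
\[\Big|\mathop{\rm Res}_{s_0}F-c(s_0)\Big|\le\sum_{0<|w-s_0|\le\varepsilon}|c(w)|,\]
and the right side tends to zero with $\varepsilon$.

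To prove (ii), take $\varepsilon$ so small that $c$ vanishes on $|s-s_0|\le\varepsilon$, and integrate $(F-B_T)/(s-s_0)$ over $C_T$. The integral of $1/((s-w)(s-s_0))$ is zero if $w$ is inside $C_T$ and is $2\pi i/(s_0-w)$ if $w$ is outside. In the latter case $|s_0-w|\ge\varepsilon/2$, so (\ref{tail}) again lets us restore the omitted pairs. We get
\[F(s_0)=\sum_{w\ {\rm outside}\ C_T}\frac{c(w)}{s_0-w}+o(1)=B(s_0)+o(1),\]
and (ii) follows.\qed

\head{Appendix B. Gaps between ordinates}

For the zeta function (Z4) is a theorem of Littlewood \cite[Ch.~9]{T}. For completeness we include an argument that covers $L(s,\chi)$ for any fixed primitive character.

Suppose that $|T_n|\to\infty$ and that no zero has $|\gamma-T_n|<\varepsilon$. For large $n$ the functions
\[v_n(s)=\frac{\log|L(s+iT_n,\chi)|}{\log|T_n|}\]
are harmonic in the rectangle $-2<\sigma<3$, $|t|<\varepsilon$. They are uniformly bounded above, because $L$ has polynomial growth in vertical strips. By the Euler product they tend to zero where $\sigma>1$. By Harnack's inequality a subsequence converges locally uniformly to a harmonic function. This function vanishes for $\sigma>1$, and hence in the whole rectangle. But the functional equation gives $v_n(-1)\to\frac32$, a contradiction.\qed

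\end{document}
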